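\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label={(\roman*)},nosep}
\setlist[itemize,1]{nosep}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{truth}[thm]{Partial truth predicates}
\newtheorem{herbrand}[thm]{Herbrand's theorem}
\newtheorem{elimination}[thm]{Elimination lemma}
\newtheorem{embedding}[thm]{Embedding theorem}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{notation}{Notation}

\let\leq\leqslant
\let\geq\geqslant
\let\emptyset\varnothing

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\RFN}{\mathrm{RFN}}
\newcommand{\Prog}{\mathrm{Prog}}
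\newcommand{\Prov}{\mathrm{Prov}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\eO}{\varepsilon_{\Omega+1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the Kreisel--L\'evy theorem for\\ Kripke--Platek and other set theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shu and Rathjen showed that the soundness schema of Kripke--Platek set theory with infinity (KP) is equivalent, over KP, to transfinite induction along $\eO$. We give a short proof that uses no infinitary calculus, no cut elimination and no recursion theorem. Herbrand's theorem turns an inconsistency into a tree of questions about Skolem functions, and a single backtracking lemma, in the tradition of Hilbert's substitution method, removes the Skolem functions one at a time. No choice principle is needed. The proof allows arbitrary set parameters and also covers $\KP+\Gamma\text{-separation}+\Gamma\text{-collection}$ for every level $\Gamma$ of the L\'evy hierarchy.
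\end{abstract}

\tableofcontents

\section{Introduction}

Kreisel and L\'evy \cite{KL68} found that two ways of strengthening Peano arithmetic (PA) lead to the same theory. One is to add the soundness principle, also called uniform reflection,
\begin{align*}
\RFN(\PA):\qquad \forall x(\Prov_{\PA}(\code{\phi(\dot x)})\to\phi(x))\quad\text{for all formulas }\phi.
\end{align*}
The other is to add the schema $\TI(\varepsilon_0)$ of transfinite induction along $\varepsilon_0$.

Shu and Rathjen \cite{SR22} carried this over to Kripke--Platek set theory with infinity (KP). Its axioms are extensionality, pair, union, infinity, and the universal closures of the following.
\begin{enumerate}[label=\arabic*.]
\item Set induction: $\forall y((\forall z\in y)A(z)\to A(y))\to\forall y\,A(y)$, with $A$ arbitrary.
\item $\Delta_0$-separation: $\exists b\,\forall x(x\in b\leftrightarrow x\in a\wedge A(x))$, with $A\in\Delta_0$.
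\item $\Delta_0$-collection: $(\forall x\in a)\exists y\,A(x,y)\to\exists b(\forall x\in a)(\exists y\in b)A(x,y)$, with $A\in\Delta_0$.
\end{enumerate}
Write $\Omega$ for the order type of the class of ordinals and $\eO$ for the next $\varepsilon$-number. Their theorem says that
\begin{align*}
\RFN(T)\equiv\TI(\eO)\quad\text{over }T
\end{align*}
when $T$ is KP, or more generally $\KP+\Gamma\text{-separation}+\Gamma\text{-collection}$ for a fixed complexity $\Gamma$. The difficult part is to derive soundness from transfinite induction. Following the treatment of PA in \cite{Sch77}, they embed KP in an infinitary calculus with class-sized branching, code its derivations by indices of partial $E$-recursive functions, and formalise weakening, inversion, reduction and cut elimination on these codes.

The aim of this paper is to prove the same theorem without that apparatus. If KP proves something false, then a finite set of true sentences of bounded complexity is inconsistent with set induction. We introduce Skolem functions that are meant to pick $\in$-minimal witnesses. By Herbrand's theorem, anyone who claims to know these functions can be caught in a contradiction by finitely many questions about their values. The main lemma shows that the questions about the most complex function can be left out, at the price of one ordinal exponential in the height of the tree of questions. After repeating this, only functions of bounded complexity remain. Questions about those can be answered truthfully for ever, which contradicts $\TI(\eO)$.

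The underlying idea is to guess a witness and to go back when a better one turns up. This is Hilbert's substitution method, whose termination for arithmetic is due to Ackermann \cite{Ack40}. Later treatments include \cite{Tai65}, \cite{Sca73} and \cite{Avi02}, and \cite{Coq95} studies backtracking in terms of games. Two works are especially close to ours. Quinsey \cite[Introduction and Chapter III]{Qui80} extended Scanlon's approach through Herbrand's theorem, and already obtained uniform reflection for KP from induction along $\eO$ under the additional hypothesis $V=L$. Towsner \cite{Tow08} presents the method for arithmetic as a tower of trees linked by finite injury maps, and our weight \eqref{weight} is a variant of his Kleene--Brouwer-style height function.

What we add is an arrangement in which no substitution process has to be defined or analysed. We simply take a branch of least weight. Wrong guesses are permitted and merely weigh more, so there is no correctness invariant to maintain. The trees are $\Sigma_1$ relations rather than functions, so neither a recursion theorem nor a well-ordering of the universe is required.

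Section \ref{sec:prelim} fixes the definitions and states the textbook facts we use. Section \ref{sec:wo} derives transfinite induction from soundness by Gentzen's argument. The converse occupies Sections \ref{sec:ref}--\ref{sec:embed}.

\section{Preliminary definitions}
\label{sec:prelim}

The primitive logical symbols are $\neg,\wedge,\exists,=$, and a block $\forall\vec x$ stands for $\neg\exists\vec x\,\neg$. Formulas coded inside KP may contain a constant $c_a$ for any set $a$; we usually write $A(\vec a)$ for $A(c_{a_1},\ldots,c_{a_k})$. Throughout, $T$ is KP together with a primitive-recursive set of further axioms in the language of set theory.

KP proves induction on $\omega$ for all formulas, and that every non-empty definable class has an $\in$-minimal member. It proves $\Delta_1$-separation and $\Sigma_1$-collection. In KP the rank function is total and $\Sigma_1$, and the $\Sigma_1$ predicates are closed under $\wedge$, $\vee$, $\exists$ and bounded quantifiers. See \cite[I.4, I.6]{Bar75}.

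\begin{truth}
\label{truth}
Let $C_0$ be the class of $\Delta_0$-formulas, and let $C_{m+1}$ consist of the Boolean combinations of formulas $\exists x_1\ldots\exists x_k\,A$ with $k\geq0$ and $A\in C_m$. Each $C_m$ is closed under subformulas, and each formula lies in some $C_m$.

For each fixed $m$ there is a predicate $\True_m$ for which KP proves Tarski's clauses on $C_m$-sentences. In particular, $\exists y\,A(y)$ is true iff $A(b)$ is true for some set $b$. Consequently
\begin{align*}
\KP\vdash\forall x(\True_m(\code{\phi(c_x)})\leftrightarrow\phi(x))\quad\text{for each }\phi\in C_m.
\end{align*}
Provably in KP, truth of $\Delta_0$-sentences is $\Delta_1$, and for $n\geq1$ truth of $\Sigma_n$-sentences is $\Sigma_n$ and truth of $\Pi_n$-sentences is $\Pi_n$. See \cite{Lev65} and \cite[III.1, V.1]{Bar75}.
\end{truth}

\begin{defn}
\label{sigma class}
Within KP, a \textbf{$\Sigma_1$-class} is a class $\{x\mid\sigma(x)\text{ is true}\}$, where $\sigma$ is a coded $\Sigma_1$-formula, possibly with constants.
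\end{defn}

Thus a quantifier over $\Sigma_1$-classes is an ordinary quantifier over the codes $\sigma$, and membership is $\Sigma_1$ uniformly in $\sigma$. Every class defined by a $\Sigma_1$ predicate with parameters is a $\Sigma_1$-class.

The soundness principle is used in \cite{SR22} both with numerals and with constants for sets. To cover either use, we define a weak and a strong version; they will turn out to be equivalent.

\begin{defn}
The \textbf{soundness principles} of $T$ are the schemata
\begin{align*}
\RFN^\omega(T):&\qquad(\forall n\in\omega)(\Prov_T(\code{\phi(\dot n)})\to\phi(n)),\\
\RFN^V(T):&\qquad\forall x(\Prov^V_T(\code{\phi(c_x)})\to\phi(x)).
\end{align*}
Here $\phi(\dot n)$ is $\forall v(\nu_n(v)\to\phi(v))$, where $\nu_n$ is the canonical $\Delta_0$ definition of the number $n$. The predicate $\Prov^V_T$ expresses provability from $T$ together with all true $\Delta_0$-sentences with constants.
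\end{defn}

Since $\nu_n(c_n)$ is a true $\Delta_0$-sentence, $\RFN^V(T)$ implies $\RFN^\omega(T)$ over KP.

\begin{defn}
The class $R$ of \textbf{notations} below $\eO$ is the usual one. It is generated from the ordinals and a symbol $\Omega$ by forming Cantor normal forms $\omega^{\alpha_1}+\ldots+\omega^{\alpha_k}$ with $\alpha_1\geq\ldots\geq\alpha_k$. The ordinals are the notations below $\Omega$, we have $\omega^\Omega=\Omega$, and normal forms are compared lexicographically. Notations of equal value are identified.\footnote{The system of \cite{SR22} also has non-normal notations, and notations from $\eO$ onwards. This does not affect the schema $\TI(\eO)$: one passes to normal forms, and lets the induction formula hold trivially from $\eO$ onwards.} In KP, the class $R$, its linear order $<$, and the operations $\alpha+\beta$, $\alpha\cdot\beta$, $\omega^\alpha$ on $R$ are $\Delta_1$ and obey the usual laws.

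Greek letters $\alpha,\beta,\gamma,\delta$ range over $R$. For a formula $F$, possibly with parameters, put
\begin{align*}
\Prog(F)&\equiv\forall\alpha((\forall\beta<\alpha)F(\beta)\to F(\alpha)),\\
\TI(\delta,F)&\equiv\Prog(F)\to(\forall\alpha<\delta)F(\alpha).
\end{align*}
The \textbf{transfinite induction schema} $\TI(\eO)$ consists of the formulas $\Prog(F)\to\forall\alpha\,F(\alpha)$. Equivalently, it says that every non-empty definable class of notations has a least member.
\end{defn}

\begin{defn}
An \textbf{open theory} is a finite set $U$ of quantifier-free formulas built from $\in$, $=$, constants and function symbols (of any arity $\geq0$). A \textbf{model} of $U$ is any set-sized structure satisfying their universal closures. A \textbf{closed instance} of $U$ results from a member of $U$ by substituting closed terms, built from $c_\emptyset$ and the symbols of $U$, for the variables.
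\end{defn}

\begin{herbrand}
\label{herbrand}
KP proves: if an open theory $U$ has no model, then some finite set of closed instances of $U$ has no model.
\end{herbrand}
\begin{proof}
KP proves arithmetical comprehension, and hence the completeness theorem for countable languages \cite[IV.3.3]{Sim09}. If every finite set of closed instances has a model, then the set of all closed instances is consistent and so has a model. In it, the values of the closed terms form a model of $U$.
\end{proof}

\section{Provable well-orderings}
\label{sec:wo}

This direction is Gentzen's jump argument \cite{Gen43}, as it is in \cite{SR22}. We include it for completeness.

\begin{notation}
Put $e_0=\Omega+1$ and $e_{n+1}=\omega^{e_n}$. For a formula $F$, let $F^J(\beta)$ say: for every $\alpha$, if $F$ holds below $\alpha$, then $F$ holds below $\alpha+\omega^\beta$.
\end{notation}

\begin{lem}
\label{jump}
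For every formula $F$, KP proves $\TI(e_0,F)$ and $\forall\delta(\TI(\delta,F^J)\to\TI(\omega^\delta,F))$.
\end{lem}
\begin{proof}
Assume $\Prog(F)$. By set induction $F$ holds below $\Omega$, and hence also at $\Omega$. This gives the first claim.

For the second, we check $\Prog(F^J)$. Suppose that $F^J$ holds below $\beta$, that $F$ holds below $\alpha$, and that $\alpha\leq\gamma<\alpha+\omega^\beta$. Write $\gamma=\alpha+\omega^{\beta_1}+\ldots+\omega^{\beta_k}$ with $k\geq0$ and all $\beta_i<\beta$. By induction on $i\leq k$, using $F^J(\beta_i)$, the formula $F$ holds below $\alpha+\omega^{\beta_1}+\ldots+\omega^{\beta_i}$. So $F$ holds below $\gamma$, and hence at $\gamma$. This proves $\Prog(F^J)$.

Now $\TI(\delta,F^J)$ gives $F^J$ below $\delta$, and hence $F^J(\delta)$. Taking $\alpha=0$, we get $F$ below $\omega^\delta$.
\end{proof}

\begin{cor}
\label{easy}
$\KP+\RFN^\omega(T)\vdash\TI(\eO)$.
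\end{cor}
\begin{proof}
The proofs in Lemma \ref{jump} arise by substituting $F$ into two fixed schematic proofs, so KP verifies that they exist for every coded formula. By induction on $n$, KP therefore proves that, for all $n$ and all coded $F$, the universal closure of $\TI(e_{\dot n},F)$ is provable in KP; the step from $n$ to $n+1$ uses the induction hypothesis for $F^J$. For a given $F$, the schema $\RFN^\omega(T)$ now yields $(\forall n\in\omega)\TI(e_n,F)$.

It remains to see that every notation lies below some $e_n$. This follows by induction on its length: the ordinals and $\Omega$ lie below $e_0$, and if $\alpha_1<e_n$, then a normal form $\omega^{\alpha_1}+\ldots+\omega^{\alpha_k}$ lies below $e_{n+1}$.
\end{proof}

\section{Tables and refutations}
\label{sec:ref}

We turn to the converse. The definitions in this section are made in KP.

\begin{defn}
A \textbf{query} is a pair $q=(f,\vec a)$, where $f$ is a function symbol and $\vec a$ is a tuple of sets matching its arity; we also call it an \textbf{$f$-query}. A \textbf{table} is a finite function $p$ from queries to sets, and its members are called \textbf{entries}. If $q\notin\dom p$, then $p[q\mapsto b]$ denotes $p\cup\{(q,b)\}$.

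A table gives \textbf{values} to some closed terms. The constant $c_a$ has value $a$. If the terms $\vec t$ have values $\vec a$ and $(f,\vec a)\in\dom p$, then $f(\vec t\,)$ has value $p(f,\vec a)$. A table $p$ \textbf{decides} a quantifier-free sentence $\psi$ if all terms in $\psi$ have values. We write $p\models\psi$ if, moreover, $\psi$ comes out true with these values and the real $\in$ and $=$.

A table $p$ \textbf{violates} an open theory $U$ if $p\models\neg\psi(\vec a)$ for some $\psi(\vec x)\in U$ and some sets $\vec a$.
\end{defn}

\begin{obs}
\label{persistence}
Evaluation of terms and the relation $p\models\psi$ are $\Delta_1$, so violation is $\Sigma_1$. If $p\models\psi$, and a table $r$ contains all entries of $p$ for the function symbols occurring in $\psi$, then $r\models\psi$.
\end{obs}

A refutation is a way of asking queries, with a decreasing ordinal clock, until the answers violate $U$. Let $*$ be a fixed object that is not a query.

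\begin{defn}
\label{refutation}
A \textbf{refutation} of an open theory $U$ is a $\Sigma_1$-class $W$ of triples $(p,q,\alpha)$, called \textbf{nodes}, in which $p$ is a table, $q$ is a query or $*$, and $\alpha\in R$ is the \textbf{label}, such that:
\begin{enumerate}
\item $W$ has a node with empty table;
\item if $(p,*,\alpha)\in W$, then $p$ violates $U$;
\item if $(p,q,\alpha)\in W$ and $q$ is a query, then $q\notin\dom p$, and for every set $b$ there is a node $(p[q\mapsto b],q',\alpha')\in W$ with $\alpha'<\alpha$.
\end{enumerate}
Any node as in (iii) is called a \textbf{$b$-child} of $(p,q,\alpha)$. It need not be unique.
\end{defn}

\begin{lem}
\label{start}
KP proves: every open theory $U$ without a model has a refutation.
\end{lem}
\begin{proof}
By \ref{herbrand}, take a finite set $H$ of closed instances of $U$ that has no model. List the terms occurring in $H$ as $t_1,\ldots,t_k$, each after its proper subterms. We put one node into $W$ for each table $p$.

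Suppose first that all $t_i$ have values in $p$. Then the node is $(p,*,0)$. To check (ii), consider the finite structure consisting of $\emptyset$, the range of $p$ and the sets named in $H$. It carries the real $\in$, interprets $c_a$ by $a$, and interprets the function symbols by $p$ where $p$ is defined and by $\emptyset$ elsewhere. Some $\psi(\vec t\,)\in H$, with $\psi\in U$, fails in this structure. Hence $p\models\neg\psi(\vec a)$, where $\vec a$ are the values of $\vec t$.

Otherwise let $t_i$ be the first term without a value. It has the form $f(\vec u)$, where the terms $\vec u$ have values $\vec a$ and $q=(f,\vec a)\notin\dom p$. Then the node is $(p,q,k+1-i)$. In any $p[q\mapsto b]$ the terms $t_1,\ldots,t_i$ have values, so the node of that table has a smaller label. This gives (iii).

Condition (i) holds because $\emptyset$ is a table, and $W$ is $\Sigma_1$ by \ref{persistence}.
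\end{proof}

\section{Elimination of a Skolem function in \texorpdfstring{$\KP+\TI(\eO)$}{KP+TI}}
\label{sec:elim}

The next lemma is the heart of the proof. The new refutation imitates the old one, passing on all queries except those about $f$, whose answers it guesses. If the guesses turn out to violate the axiom for $f$, the violation itself supplies a better guess.

\begin{elimination}
\label{elimination}
$\KP+\TI(\eO)$ proves: let $U$ be an open theory, $A(y,\vec x)$ a quantifier-free formula, and $f$ a function symbol occurring in neither. Let $S(y,\vec x)$ be the formula
\begin{align*}
A(y,\vec x)\to A(f(\vec x),\vec x)\wedge y\notin f(\vec x).
\end{align*}
If $U\cup\{S\}$ has a refutation, then so has $U$.
\end{elimination}
\begin{proof}
Let $W$ be a refutation of $U\cup\{S\}$. A \emph{branch} is a finite sequence $s=(p_i,q_i,\alpha_i)_{i\leq l}$ of nodes of $W$ such that $p_0=\emptyset$ and, for each $i<l$, $q_i$ is a query and node $i+1$ is a $b_i$-child of node $i$ for some set $b_i$. Thus $p_l=\{(q_i,b_i)\mid i<l\}$. The branch \emph{fits} a table $r$ if $r$ contains every entry of $p_l$ whose query is not an $f$-query.

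Given a branch $s$ and any table $r$, define the \emph{digits}
\begin{align*}
d_i=\begin{cases}
\rank(b_i)&\text{if $i<l$, $q_i$ is an $f$-query $(f,\vec a)$, and $r\models A(b_i,\vec a)$,}\\
\Omega&\text{for all other $i<l$,}\\
\Omega+1&\text{if $i=l$,}
\end{cases}
\end{align*}
and the \emph{weight}
\begin{align}
\label{weight}
|s|_r=\omega^{(\Omega+2)\cdot\alpha_0+d_0}+\ldots+\omega^{(\Omega+2)\cdot\alpha_l+d_l}\ \in R.
\end{align}
The exponents decrease, because $\alpha_0>\ldots>\alpha_l$ and $d_i<\Omega+2$. So \eqref{weight} is a Cantor normal form, and lexicographic comparison gives three facts.
\begin{enumerate}[label=(\alph*)]
\item If $r\subseteq r'$, then $|s|_{r'}\leq|s|_r$, since no digit increases.
\item If $s'$ and $s$ share the nodes $0,\ldots,i$, and digit $i$ of $s'$ is smaller than that of $s$ (both relative to $r$), then $|s'|_r<|s|_r$.
\item In particular, appending a child to a branch lowers its weight, since digit $l$ drops from $\Omega+1$.
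\end{enumerate}

Let $W'$ consist of the following triples:
\begin{itemize}
\item $(r,*,0)$, where $r$ is a table that violates $U$;
\item $(r,q_l,|s|_r)$, where $s$ is a branch fitting the table $r$, and $q_l$ is a query that is neither an $f$-query nor in $\dom r$.
\end{itemize}
Being a branch is $\Sigma_1$, since membership in $W$ enters only positively and under a bounded quantifier. Violation is $\Sigma_1$, and the remaining conditions are $\Delta_1$. So $W'$ is defined by one fixed $\Sigma_1$ predicate, whose parameters are $U$, $A$, $f$ and the code of $W$. Hence it is a $\Sigma_1$-class.

\medskip
\noindent\emph{Claim. If a branch $s$ fits $r$, then $W'$ has a node $(r,q,\gamma)$ with $\gamma\leq|s|_r$.}
\medskip

If $r$ violates $U$, take $(r,*,0)$. Assume that it does not. By $\TI(\eO)$ we may suppose that $s$ has the least weight $|s|_r$ among the branches fitting $r$. We show that $(r,q_l,|s|_r)\in W'$ by excluding the other possibilities for $q_l$.

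If $q_l$ is an $f$-query, append an $\emptyset$-child to $s$. If $q_l$ is any other query in $\dom r$, append an $r(q_l)$-child. In both cases the new branch fits $r$ and has smaller weight by (c), a contradiction.

Suppose that $q_l=*$, so that $p_l$ violates $U\cup\{S\}$. Since $s$ fits $r$, Observation \ref{persistence} shows that $p_l\models\psi$ implies $r\models\psi$ whenever $f$ does not occur in $\psi$. Hence $p_l$ does not violate $U$, and so $p_l\models\neg S(b,\vec a)$ for some $b$ and $\vec a$. In particular $f(\vec a)$ has a value in $p_l$, so $(f,\vec a)=q_i$ for some $i<l$, and the value is $b_i$. As $f$ does not occur in $A$, we obtain
\begin{align*}
r\models A(b,\vec a),\qquad\text{and}\qquad r\models\neg A(b_i,\vec a)\ \text{ or }\ b\in b_i.
\end{align*}
In the first alternative $d_i=\Omega$, and in the second $d_i\geq\rank(b_i)>\rank(b)$. Either way, $\rank(b)<d_i$. Now cut $s$ off after node $i$ and append a $b$-child of that node. The new branch fits $r$ and its digit $i$ is $\rank(b)$, so it has smaller weight by (b). This contradiction proves the Claim.

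\medskip
We check that $W'$ is a refutation of $U$. A node of $W$ with empty table is by itself a branch fitting $\emptyset$, so the Claim gives (i). Condition (ii) holds by definition. For (iii), take a node $(r,q_l,|s|_r)$ of the second kind and a set $b$. Put $r'=r[q_l\mapsto b]$, and let $s'$ be $s$ with a $b$-child appended. Then $s'$ fits $r'$, and by (c) and (a),
\begin{align*}
|s'|_{r'}<|s|_{r'}\leq|s|_r.
\end{align*}
The Claim, applied to $s'$ and $r'$, gives the required $b$-child in $W'$.
\end{proof}

\section{Embedding \texorpdfstring{$\KP$}{KP} into open theories}
\label{sec:embed}

We now pass from first-order proofs to open theories by Skolemising in Hilbert's way.

\begin{defn}
For each formula $E(\vec x)\equiv\exists y\,A(y,\vec x)$, with free variables exactly $\vec x$, take a new function symbol $f_E$. To each formula $B$ of set theory assign a quantifier-free formula $B^*$ with the same free variables: atomic formulas are unchanged, the translation commutes with $\neg$ and $\wedge$, and
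\begin{align*}
E^*(\vec x)\equiv A^*(f_E(\vec x),\vec x).
\end{align*}
In an expression such as $B^*(\vec a)$, the substitution is made after the translation. The \textbf{Skolem axiom} $S_E(y,\vec x)$ is
\begin{align*}
A^*(y,\vec x)\to A^*(f_E(\vec x),\vec x)\wedge y\notin f_E(\vec x).
\end{align*}
For a finite set $\Theta$ of sentences, $\Sk(\Theta)$ is the open theory consisting of $\theta^*$ for each $\theta\in\Theta$, and $S_E$ for each existential subformula $E$ of a member of $\Theta$.
\end{defn}

\begin{obs}
\label{occurrence}
The symbol $f_E$ occurs in $B^*$ only if $E$ is a subformula of $B$, and in $S_{E'}$ only if $E$ is a subformula of $E'$.
\end{obs}

\begin{embedding}
\label{embedding}
$\KP+\TI(\eO)$ proves: if a finite set $\Theta$ of sentences is inconsistent with the schema of set induction, then $\Sk(\Theta)$ has a refutation.
\end{embedding}
\begin{proof}
Each instance of set induction is logically equivalent to the statement that some formula $\exists y\,A(y,\vec x)$ has an $\in$-minimal witness whenever it holds. The inconsistency uses finitely many instances. Let $X$ be the set of all subformulas of the corresponding formulas $\exists y\,A$ and of the members of $\Theta$. List the existential formulas in $X$ that are not subformulas of members of $\Theta$ as $E_1,\ldots,E_n$, without repetition and in order of non-decreasing length. Put
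\begin{align*}
U_j=\Sk(\Theta)\cup\{S_{E_1},\ldots,S_{E_j}\}\qquad(j\leq n).
\end{align*}

A model of $U_n$ satisfies $B\leftrightarrow B^*$ for all $B\in X$, by induction on $B$; the step for $E\equiv\exists y\,A$ holds because $S_E$ implies $\exists y\,A^*\leftrightarrow E^*$. So the model satisfies $\Theta$. Moreover $S_E$ then says that $f_E(\vec x)$ is an $\in$-minimal witness for $E(\vec x)$ whenever there is a witness, so the model satisfies the instances of set induction that were used. Therefore $U_n$ has no model, and by Lemma \ref{start} it has a refutation.

Write $E_j\equiv\exists y\,A_j$. By \ref{occurrence}, the symbol $f_{E_j}$ occurs neither in $U_{j-1}$ nor in $A_j^*$. So by \ref{elimination}, if $U_j$ has a refutation, then so has $U_{j-1}$. By \ref{sigma class}, the statement ``$U_j$ has a refutation'' is a single formula of set theory with $j$ as a variable. Induction on $n-j$ therefore shows that $U_0=\Sk(\Theta)$ has a refutation.
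\end{proof}

\begin{lem}
\label{honest}
For each $m$, $\KP+\TI(\eO)$ proves: if $\Theta$ is a finite set of true $C_m$-sentences, then $\Sk(\Theta)$ has no refutation.
\end{lem}
\begin{proof}
In this proof, $B$ and $E\equiv\exists y\,A$ range over subformulas of members of $\Theta$, and ``true'' refers to $\True_m$. Call a table $p$ \emph{honest} if, whenever $(f_E,\vec a)\in\dom p$ and $E(\vec a)$ is true, the value $p(f_E,\vec a)$ is an $\in$-minimal member of the class $\{b\mid A(b,\vec a)\text{ is true}\}$. The empty table is honest. Since non-empty classes have $\in$-minimal members, an honest table can be extended honestly to any one further query.

Let $p$ be honest. By induction on $B$ we show that, for all $\vec a$ such that $p$ decides $B^*(\vec a)$,
\begin{align}
\label{agreement}
p\models B^*(\vec a)\iff B(\vec a)\text{ is true}.
\end{align}
The cases of atomic formulas, connectives and vacuous quantifiers are immediate. In the remaining case $B$ is some $E$, and the term $f_E(\vec a)$ occurs in $E^*(\vec a)$, so it has a value $b$. By the induction hypothesis and honesty,
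\begin{align*}
p\models E^*(\vec a)\iff p\models A^*(b,\vec a)\iff A(b,\vec a)\text{ is true}\iff E(\vec a)\text{ is true}.
\end{align*}

It follows that $p$ does not violate $\Sk(\Theta)$. Indeed, \eqref{agreement} rules out $p\models\neg\theta^*$ for $\theta\in\Theta$. Next, suppose that $p$ decides $S_E(b,\vec a)$ and $p\models A^*(b,\vec a)$, and let $b'=p(f_E,\vec a)$. Then $A(b,\vec a)$ is true, and hence so is $E(\vec a)$. By honesty $A(b',\vec a)$ is true and $b\notin b'$. So $p\models S_E(b,\vec a)$ by \eqref{agreement}.

Now suppose that $W$ is a refutation of $\Sk(\Theta)$. By \ref{refutation}(i) it has a node with an honest table. By $\TI(\eO)$ there is such a node $(p,q,\alpha)$ with $\alpha$ least. Since $p$ does not violate $\Sk(\Theta)$, $q$ is a query. Take $b$ such that $p[q\mapsto b]$ is honest. A $b$-child of $(p,q,\alpha)$ then contradicts the minimality of $\alpha$.
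\end{proof}

The last two results do not mention $T$. All that we need to know about $T$ is the following property.

\begin{defn}
The theory $T$ is \textbf{bounded} if, for some $m$, it proves that each of its axioms other than the instances of set induction is a true $C_m$-sentence.
\end{defn}

\begin{lem}
\label{bounded}
KP is bounded, and so is $\KP+\Gamma\text{-separation}+\Gamma\text{-collection}$ for $\Gamma=\Sigma_n$ or $\Gamma=\Pi_n$.
\end{lem}
\begin{proof}
In each case the axioms in question lie in a single $C_m$. Extensionality, pair, union and infinity are true by \ref{truth}. By Tarski's clauses, the truth of all instances of $\Delta_0$-separation and $\Delta_0$-collection amounts to separation and collection for the predicates ``$A(x)$ is true'' and ``$A(x,y)$ is true'', where the coded $\Delta_0$-formula $A$, which may contain constants, is a parameter. These predicates are $\Delta_1$, so KP proves this. For $A\in\Gamma$, with $n\geq1$, the same predicates are of complexity $\Gamma$, so $\Gamma$-separation and $\Gamma$-collection apply to them.
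\end{proof}

\begin{thm}
Let $T$ be KP, or $\KP+\Gamma\text{-separation}+\Gamma\text{-collection}$, or any other bounded theory. Then
\begin{align*}
\RFN^\omega(T)\equiv\RFN^V(T)\equiv\TI(\eO)\quad\text{over }T.
\end{align*}
\end{thm}
\begin{proof}
We know that $\RFN^V(T)$ implies $\RFN^\omega(T)$, which implies $\TI(\eO)$ by Corollary \ref{easy}. To close the circle, fix a formula $\phi$. By Lemma \ref{bounded} or by hypothesis, $T$ is bounded. Choose $m$ that witnesses this and is so large that $\phi\in C_m$.

Argue in $T+\TI(\eO)$. Suppose that $\Prov^V_T(\code{\phi(c_x)})$ holds but $\phi(x)$ fails. Let $\Theta$ consist of $\neg\phi(c_x)$ and all non-logical axioms used in the proof, other than the instances of set induction. Then $\Theta$ is a finite set of true $C_m$-sentences that is inconsistent with set induction. So $\Sk(\Theta)$ has a refutation by \ref{embedding}, and has none by Lemma \ref{honest}. This is a contradiction.
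\end{proof}

Some restriction on $T$ is necessary. As Shu and Rathjen observe at the end of \cite{SR22}, ZF proves $\TI(\eO)$, whereas by G\"odel's theorem it does not prove its own soundness principle unless it is inconsistent.

\end{document}
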